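# Singularity Formation in the Strong Coupling Limit of the Kardar-Parisi-Zhang Equation in 2+1 and Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singularity formation is treated rigorously for the Kardar-Parisi-Zhang (KPZ) equation with vanishing surface tension, smooth forcing and flat initial data. We find the short-time density of singularities, with its exact prefactor, and the limiting law of the first singular time in a large sample. In two or more spatial dimensions we prove that the sharp valleys cut the surface into bounded cells after a deterministic finite time, and not before.

## I. INTRODUCTION

The standard continuum description of a roughening surface is the KPZ equation [1],

$$\partial_t h=\frac{\alpha}{2}|\nabla h|^2+\nu\nabla^2h+f,\qquad x\in\mathbb R^d. \tag{1}$$

We take $h(0,x)=0$ and a centred Gaussian force with covariance $k_0\,\delta(t-t')\,e^{-|x-x'|^2/\sigma^2}$. In two dimensions one writes $k_0=2D_0/\pi\sigma^2$. The strong coupling limit is $\nu\to0$. It also describes inviscid Burgers turbulence and a directed polymer at zero temperature [2].

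We measure lengths in units of $\sigma/\sqrt2$ and times in units of $t_*=(\sigma^4/4\alpha^2k_0)^{1/3}$. After rescaling $h$, we have $\alpha=1$ and the spatial covariance is $K(x)=e^{-|x|^2/2}$.

The surface develops sharp valleys. Let $S_t$ be the set where $h(t,\cdot)$ is not differentiable, and let $\Sigma_t\supset S_t$ be the set of points near which it is not $C^2$. A point of $\Sigma_t$ is followed immediately by valleys (see the Appendix). We call the connected components of $\mathbb R^d\setminus S_t$ *cells*.

Shahbazi, Masoudi and Rahimi Tabar [3] solved the master equation for $d=2$ with the diffusion term omitted. From a loss of positivity of their height density they inferred that singularities appear at $t_*/4$. Other dimensions are treated in [4].

Positivity cannot determine such a time. The height generating function of [3] simplifies to $\cosh(t\sqrt{2i\alpha k''\lambda})$ times the exponential of a polynomial in $\lambda$. For every $t>0$ it is entire and has zeros on the imaginary axis, so it is never a characteristic function. A similar defect of a polymer approximation is discussed in [5].

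Two other lines of work are relevant. (i) Kulkarny and White [6] studied the first caustic on *one prescribed ray* for $d=1,2$, and the exponent $I$ below goes back to that work. The mean inverse shock time for unforced random data in one dimension is estimated in [7]. (ii) For periodic forcing, Bec, Iturriaga and Khanin [8] showed that the topology of the torus imposes a network of shocks. They left extended non-periodic systems as an open problem. The line is studied in [9].

In this paper we show that singularity formation involves two different times, and we prove a result about each.

**(A) The first singularity.** Put $\omega=\int_0^1(1-x^4)^{-1/2}dx$ and $\kappa_j=(4j+1)(4j+2)$. Let $y$ and $\zeta$ solve

$$\ddot y=-2\omega^2y^3,\qquad \ddot\zeta=-\tfrac23\omega^2y^2\zeta,\qquad y(0)=\zeta(0)=1,\quad \dot y(0)=\dot\zeta(0)=0.$$

Define

$$I=\frac{2\omega^4}{9},\quad \theta=\prod_{j\ge1}\frac{\kappa_j-2/3}{\kappa_j-2},\quad \Lambda_\perp=3\int_0^1y^4\zeta^2ds,\quad C_d=\frac{\sqrt3}{2\omega\,\Gamma(d/2)}\Big(\frac{4\theta\Lambda_\perp}{3\pi}\Big)^{\frac{d-1}{2}}.$$

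Thus $I\approx0.6565$ and $C_2\approx0.435$. *For every $d\ge1$ and every finite union $Q$ of closed cubes, as $t\to0$,*

$$P(\Sigma_s\text{ meets }Q\text{ for some }s\le t)\sim|Q|\,n(t),\qquad n(t)=C_d\Big(\frac I{t^3}\Big)^{d-1}e^{-I/t^3}. \tag{2}$$

*The first singular time $\tau_L$ in $[0,L]^d$ satisfies*

$$\lim_{L\to\infty}P\Big(\frac I{\tau_L^3}-\ln L^d-(d-1)\ln\ln L^d-\ln C_d\le x\Big)=e^{-e^{-x}}. \tag{3}$$

In particular, an infinite surface becomes singular at once. A sharp finite time nevertheless exists.

**(B) The network of valleys.** *For every $d\ge2$ there is a constant $t_c=t_c(d)\in(0,\infty)$ such that, almost surely:*

- *for all $t<t_c$, the surface is smooth on an unbounded connected open set;*
- *for all $t>t_c$, every cell is bounded.*

*For each sufficiently small $t$, all components of $\Sigma_t$ are almost surely bounded. For each sufficiently large $t$, the closure of $S_t$ almost surely has an unbounded component, and a cell of diameter greater than $r$ meets the unit cube with probability at most $C_te^{-c_tr^{1/7}}$.*

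For (A) we evaluate the fluctuations about an instanton, a method used for Burgers turbulence in [10], and we control all errors. For (B) we adapt the modification argument of van den Berg and Kesten, which shows that geodesics in first-passage percolation cross prescribed local patterns [11]. The additional ingredients are a pattern that confines a whole cell, and a penalty that treats all optimal paths at once.

## II. CALCULATION OF THE DENSITY OF THE FIRST SINGULARITIES

Let $F(t,x)=\int_0^tf\,ds$. We represent $f$ as space-time white noise convolved in space with $(2/\pi)^{d/4}e^{-|x|^2}$. For a horizon $T\ge1$, the field $F$ belongs to the Banach space obtained by completing the smooth, compactly supported fields with $G(0,\cdot)=0$ in the norm

$$\|G\|=\sup_{s\le T,\ x}(1+|x|)^{-1/2}\max_{k\le6}|\nabla^kG(s,x)|.$$

Write $G^z=G(\cdot,z+\cdot)$ and $Q_z=z+[0,1]^d$. Let $F^{z,r}$ be the part of $F^z$ generated by the white noise within distance $r$ of $z$. The Appendix shows that for $u,r\ge1$,

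$$P(\|F\|>u\sqrt T)+P(\|F^z-F^{z,r}\|>u\sqrt T\,r^{-1/4})\le Ce^{-cu^2}. \tag{4}$$

The $\nu\to0$ solution with integrated force $G$ is given by the Lax-Oleinik formula [2],

$$h(t,x)=\max_{\gamma_t=x}A(\gamma),\qquad A(\gamma)=G[\gamma]-\tfrac12E(\gamma),\qquad E(\gamma)=\int_0^t|\dot\gamma|^2ds.$$

Here $G[\gamma]=\int G(ds,\gamma_s)$ means $G(t,\gamma_t)-\int_0^t\nabla G(s,\gamma_s)\cdot\dot\gamma_s\,ds$. Hence

$$|G[\gamma]|\le\|G\|\,(1+\max|\gamma|)^{1/2}\Big(1+\int|\dot\gamma|\Big). \tag{5}$$

Young's inequality then shows that a path ending at $(t,x)$ with $A(\gamma)\ge G(t,x)-T-1$ obeys

$$\max_s|\gamma_s-x|\le\sqrt{TE(\gamma)}\le\tfrac13|x|+CT^2(1+\|G\|)^2. \tag{6}$$

Optimal paths are characteristics, that is, solutions of $X_0=a$, $\dot X_s=-\int_0^s\nabla G(dr,X_r)$. Put $B_s=\int_0^s\nabla^2G(dr,X_r)$. The Jacobian $J=\partial X/\partial a$ solves $d\dot J=-dB\,J$. The second variation of $A$ is controlled by

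$$\mu_t(a;G)=\sup\Big\{\int_0^t\psi^{\top}dB\,\psi:\ \psi_t=0,\ \int_0^t|\dot\psi|^2=1\Big\}.$$

We use the following facts, which are justified in the Appendix.

(a) $x\notin S_t$ exactly when the optimal path is unique. On this set the path depends continuously on $x$.

(b) $x\notin\Sigma_t$ exactly when the optimal path is unique and has $\mu_t<1$. This is an open condition on $(t,x,G)$. It holds throughout $Q_0$ up to a positive time that depends only on a bound for $\|G\|$.

(c) If $\gamma$ is optimal up to time $t$, then $\gamma_s\notin\Sigma_s$ for $s<t$.

(d) Let a ball $U$ contain $x$ and the starting points of all optimal paths to $(t,x)$. Suppose that the characteristics from $\bar U$ exist up to time $t$ and that those from $\partial U$ avoid $x$. If every characteristic from $U$ to $(t,x)$ has $\mu_t<1$, then there is only one, and $x\notin\Sigma_t$.

By Brownian scaling, the evolution under $F$ up to time $t$ is equivalent to the evolution under $\epsilon F$ up to time $1$, where $\epsilon=t^{3/2}$. For the rest of this section $T=1$ and $\mu=\mu_1$. An event is called *negligible* if its probability is $O(e^{-(I+c)/\epsilon^2})$ for some $c>0$.

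We need the Gaussian large deviation bound in the following form [12]. The Cameron-Martin ball of radius $R$ is compact, and $\epsilon$ times the Gaussian field leaves a fixed neighbourhood of it with probability $O(e^{-(R^2/2+c)/\epsilon^2})$.

**One characteristic.** Fix $a$. The characteristic of $\epsilon F$ from $a$ is adapted and $C^1$, so the integrals $\int\nabla^kF(ds,X_s)$ are Itô martingales. By homogeneity their covariations are deterministic and linear in time. Lévy's theorem shows that they are jointly Brownian. Those with $k=2$ and $k=3$ are independent, since $K$ is even.

From now on $B$ denotes the one with $k=2$, so that

$$\langle dB_{ij}dB_{kl}\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,ds.$$

Give the functions $\psi$ with $\psi_1=0$ the squared norm $\int|\dot\psi|^2$. The form $\int\psi^\top dB\,\psi=-2\int\psi^\top B\dot\psi\,ds$ defines a compact operator $\mathsf T_B$ of norm at most $2\sup|B|$. If $\lambda(B)$ is its top eigenvalue, then $\mu(a;\epsilon F)=\epsilon\lambda(B)$.

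The form has variance $3\int|\psi|^4$, which attains its maximum on the unit sphere. Comparing $\psi$ with $|\psi|$ shows that a maximiser has a constant direction $e$. Its length solves $\ddot\rho=-\mathrm{const}\cdot\rho^3$ with $\dot\rho(0)=\rho(1)=0$ and is positive on $[0,1)$. It is therefore a multiple of $y$.

From $\dot y^2=\omega^2(1-y^4)$ and $\int\dot y^2=2\omega^2\int y^4$ we get $\int y^4=1/3$. The maximal variance and the maximisers are thus

$$v=\frac9{4\omega^4}=\frac1{2I},\qquad \psi=\varphi_0e,\qquad \varphi_0=v^{1/4}y.$$

By the Cauchy-Schwarz inequality, $\lambda\le1$ on the Cameron-Martin ball of $B$ of radius $v^{-1/2}$. Equality holds only at the rotations of $B_*$, where

$$\dot B_*=\tfrac23\omega^2y^2\,\mathrm{diag}(3,1,\dots,1).$$

The operator $\mathsf T_*=\mathsf T_{B_*}$ can be diagonalised. In the variable $y$, the equation $-\ddot\varphi=\kappa\omega^2y^2\varphi$ reads

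$$(1-y^4)\varphi''-2y^3\varphi'+\kappa y^2\varphi=0.$$

A series $\sum c_ky^k$ solves it when $(k+4)(k+3)c_{k+4}=[k(k+1)-\kappa]c_k$. Starting from $k=1$, the series terminates for $\kappa=\kappa_j$, $j\ge0$. The resulting $\varphi_j$ is $y$ times a polynomial of degree $j$ in $y^4$, and $\dot\varphi_j(0)=\varphi_j(1)=0$ in the time variable.

These functions are complete by the Weierstrass theorem. We normalise them by $\int\dot\varphi_j^2=1$. The eigenvalues of $\mathsf T_*$ are then

$$\beta=2/\kappa_j\ \text{ on }\varphi_je_1,\qquad \beta=2/(3\kappa_j)\ \text{ on }\varphi_je_i\quad(i\ge2).$$

The top eigenvalue $1$ is simple, with eigenvector $\psi_*=\varphi_0e_1$, and the others are at most $1/3$. The coordinates of $\mathsf T_B\psi_*$ in this basis are $\int\varphi_j\varphi_0\,dB_{i1}$. Since $\omega^2\int y^2\varphi_j\varphi_k=\delta_{jk}/\kappa_j$, they are independent with variances $v\beta$.

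To remove the rotations, put $M=\int\varphi_0^2\,dB$. Conditionally on $Me_1=me_1$, Gaussian regression gives $B=mB_*+R$, where the law of $R$ does not depend on $m$. The transverse block of $M$ is $m/3+M'$, with $M'$ linear in $R$.

Apply the Kac-Rice formula [13] to the field $e\mapsto Me-(e^\top Me)e$ on the unit sphere. Exactly two of its zeros, the top eigenvectors of $M$, have a negative definite derivative. The $M_{i1}$ with $i\ge2$ have variance $v/3$. Hence, for any rotation-invariant $\Phi\ge0$,

$$\langle\Phi(B)\rangle=\frac{|S^{d-1}|}{2}\Big(\frac3{2\pi v}\Big)^{\frac{d-1}2}\Big\langle\Phi(mB_*+R)\,{\det}_+\big(\tfrac23m-M'\big)\Big\rangle. \tag{7}$$

Here $m\sim N(0,v)$ is independent of $R$, and $\det_+$ is the determinant on positive definite matrices and zero elsewhere.

We use (7) for the event $\lambda\ge u$ with $u\sim1/\epsilon$. By the large deviation bound, restricting to $|m-u|+\sup|R|\le\eta u$ has a negligible cost for any fixed small $\eta$.

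The vector $r=\mathsf T_R\psi_*$ is orthogonal to $\psi_*$. Its coordinates with $j=0$ vanish, and the others keep their law. The Schur complement formula gives

$$\lambda=m+\big(r,(\lambda-m\mathsf T_*-\mathsf T_R)^{-1}r\big),$$

with the operators compressed to $\psi_*^\perp$.

Put $m=u+p/u$ and $q=(r,(1-\mathsf T_*)^{-1}r)$. For fixed $(p,R)$ we have $u(\lambda-u)\to p+q$. On the restricted event, $\lambda\ge u$ forces $p\ge-(1+C\eta)q$, and the determinant in (7) is at most $Cu^{d-1}$. The density of $m$ is at most its value at $u$ times $e^{-p/v}$.

Now $q/v=\sum\frac\beta{1-\beta}g_\beta^2$, summed over the modes with $j\ge1$, where the $g_\beta$ are independent standard Gaussians. These $\beta$ are summable and at most $1/15$. So $e^{2q/v}$ is integrable and dominated convergence applies. The integral over $p\ge-q$ gives $ve^{q/v}$, and

$$\langle e^{q/v}\rangle^2=\prod\frac{1-\beta}{1-3\beta}=\theta^{d-1}\prod_{j\ge1}\frac{4j(4j+3)}{(4j-1)(4j+4)}=\frac43\,\theta^{d-1}.$$

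With $w=u/\sqrt v$ we obtain

$$P(\lambda(B)\ge u)\sim\frac{|S^{d-1}|}{\sqrt3\,(2\pi)^{d/2}}\Big(\frac{4\theta}3\Big)^{\frac{d-1}2}w^{d-2}e^{-w^2/2}. \tag{8}$$

**The instantons.** Let $\mathcal K$ be the Cameron-Martin ball of $F$ of radius $v^{-1/2}$. For $G\in\mathcal K$ all characteristics have speed at most $v^{-1/2}$.

The Cauchy-Schwarz inequality again gives $\mu(a;G)\le1$ on $\mathcal K$. Equality requires $\partial_sG=v^{-1}\varphi_0^2(e\cdot\nabla)^2K(x-X_s)$. This field exerts no force at $X_s$, so $X_s\equiv a$. The only cases of equality are therefore

$$\partial_sG_{a,e}=v^{-1}\varphi_0(s)^2\,(e\cdot\nabla)^2K(x-a).$$

In particular $\mu(b;G_{a,e})<1$ for $b\ne a$. By (d), the field $G_{a,e}$ produces no singularity up to time $1$ away from $(1,a)$, and the other members of $\mathcal K$ produce none.

On the central characteristic of $G_{a,e_1}$ we have $J=\mathrm{diag}(y,\zeta,\dots,\zeta)$. The third derivatives of $G_{a,e_1}$ vanish there, so only the fourth derivatives contribute to the Hessian of $\mu$ in $a$. Writing $K(x)=\langle e^{ik\cdot x}\rangle$ with a standard Gaussian vector $k$, we find $\nabla^2\mu=-\Lambda$, where

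$$\xi^\top\Lambda\xi=\int_0^1y^4\big\langle k_1^4(k\cdot J\xi)^2\big\rangle ds,\qquad \Lambda=\mathrm{diag}\Big(\frac{9\pi}{4\omega^2},\Lambda_\perp,\dots,\Lambda_\perp\Big). \tag{9}$$

The first entry is $15\int y^6$, evaluated with $\int_0^1x^6(1-x^4)^{-1/2}dx=3\pi/(20\omega)$.

Fix a small $\delta>0$ and a ball $U$ large enough for (d) to apply in a neighbourhood of $Q$. Suppose $G$ is sufficiently close to some $G_{a,e}$ with $a\in Q$. Then $\mu(\cdot;G)$ is $C^2$ and uniformly concave on a ball $O$ about $a$ of fixed radius less than $\delta$. It has its maximum well inside $O$, and $\det(-\nabla^2\mu)/\det\Lambda\in[1-\delta,1+\delta]$ on $O$. On $\bar U\setminus O$ we have $\mu\le1-c$. Moreover, $\mu$ is Lipschitz in $G$.

For such $G$ there are two cases.

- If $\max_O\mu<1$, then (d) excludes singularities in $Q$.
- If $\max_O\mu\ge1$, consider the first time $s$ at which $\mu_s(b)=1$ for some $b\in O$. By (d) the characteristic from $b$ is optimal before $s$, and by continuity it is optimal at $s$. By (b) it ends at a singular point, which lies within $\delta$ of $a$ if $O$ is small.

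**The density.** Let $\mathcal E_Q$ be the set of fields that produce a singularity in $Q$ by time $1$. It is closed by (b). Let $\mathcal E_Q^+$ consist of the fields within $\epsilon^3$ of it, and $\mathcal E_Q^-$ of those farther than $\epsilon^3$ from its complement.

Let $Q^+$ and $Q^-$ be $Q$ enlarged and shrunk by $\delta$. Let $\upsilon$ be the volume of a ball of radius $\epsilon^2$. For the field $\epsilon F$ define

$$Z^\pm=\frac{\det\Lambda}{\upsilon}\int_{Q^\pm}\mathbf 1\{\mu(a)\ge1\mp\epsilon^{5/2},\ |\nabla\mu(a)|\le\epsilon^2\}\,da.$$

Outside a negligible event, $\epsilon F$ is as close to $\mathcal K$ as we wish. By compactness, either $\epsilon F\in\mathcal E_Q^+$ or $Z^->0$ then forces it to be close to an instanton, centred in $Q$ or $Q^-$ respectively.

In that situation the part of $O$ where $|\nabla\mu|\le\epsilon^2$ has volume $(1+O(\delta))\upsilon/\det\Lambda$. On this part $\mu$ is within $C\epsilon^4$ of its maximum. The two cases above therefore give

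$$(1-C\delta)Z^-\le\mathbf 1\{\epsilon F\in\mathcal E_Q^-\}\le\mathbf 1\{\epsilon F\in\mathcal E_Q^+\}\le(1+C\delta)Z^+.$$

Since $Z^\pm\le C\epsilon^{-2d}$, negligible events do not affect the asymptotics of the averages.

By homogeneity, $\langle Z^\pm\rangle$ involves only one characteristic. If $\psi$ is the top eigenvector, first-order perturbation theory gives

$$\partial_j\mu=\epsilon\int_0^1\nabla^3F(ds,X_s)[\psi,\psi,Je_j].$$

Both $\psi$ and $J$ are functions of $B$, which is independent of the third-derivative Brownian motion. Given $B$, the gradient $\nabla\mu$ is thus centred Gaussian. As $\epsilon B\to B_*$, its covariance divided by $\epsilon^2$ tends to $v\Lambda$, by (9).

Changing the threshold by $\epsilon^{5/2}$ does not alter (8) asymptotically. Letting $\epsilon\to0$ and then $\delta\to0$, we conclude that

$$P(\epsilon F\in\mathcal E_Q^\pm)\sim|Q|\,\frac{\sqrt{\det\Lambda}}{(2\pi v\epsilon^2)^{d/2}}\,P(\lambda(B)\ge1/\epsilon). \tag{10}$$

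Substituting (8), (9) and $w^2=2I/t^3$ gives eq. (2).

**Large samples.** Take $r=\epsilon^{-16}$ and let $\xi_z$ be the indicator of $\epsilon F^{z,r}\in\mathcal E_{Q_0}$. By (4), $\epsilon\|F^z-F^{z,r}\|\le\epsilon^3$ outside a negligible event. By (10), $\xi_z$ differs from the indicator of a singularity in $Q_z$ with probability $o(n)$. We bound $\langle\xi_z\xi_{z'}\rangle$ in three ranges.

- For touching cubes it is $o(n)$. This follows from (2), applied to each cube and to their union.
- For disjoint cubes at bounded distance it is negligible, because no member of $\mathcal K$ is singular in both.
- For distant cubes, note that $\mathcal E_{Q_0}$ has positive distance from the compact set $0.9\,\mathcal K$. So $P(\mathrm{dist}(\epsilon F,\mathcal E_{Q_0})\le3\eta)=O(e^{-0.8I/\epsilon^2})$ for some $\eta>0$. By (4), there is a fixed $r_0$ for which $\epsilon\|F^z-F^{z,r_0}\|>\eta$ is negligible. Up to a negligible event, $\xi_z=1$ then implies $\mathrm{dist}(\epsilon F^{z,r_0},\mathcal E_{Q_0})\le2\eta$. These last events are independent for $|z-z'|>2r_0$, so $\langle\xi_z\xi_{z'}\rangle$ is uniformly negligible.

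Each $\xi_z$ is independent of the family of indicators at distance greater than $2r$. The Chen-Stein theorem [14] bounds the total variation distance between $\sum\xi_z$ and a Poisson variable of the same mean by

$$C\sum_{|z-z'|\le2r}\langle\xi_z\rangle\langle\xi_{z'}\rangle+C\sum_{0<|z-z'|\le2r}\langle\xi_z\xi_{z'}\rangle.$$

For the cubes of $[0,L]^d$ this is $o(L^dn)$. Hence $P(\tau_L>t)-e^{-L^dn(t)}\to0$ when $t\to0$ with $L^dn(t)$ bounded. Choosing $I/t^3=\ln L^d+(d-1)\ln\ln L^d+\ln C_d+x$ gives eq. (3). Non-integer $L$ follows by monotonicity.

## III. DERIVATION OF THE FINITE TIME OF NETWORK FORMATION

Let $d\ge2$, and suppose there is an unbounded cell at time $t$. Follow its optimal paths back to a time $s<t$. By (a), (c) and (6), we obtain an unbounded connected set disjoint from $\Sigma_s$.

By ergodicity, the event that $\mathbb R^d\setminus\Sigma_t$ has an unbounded component has probability $0$ or $1$. Let $t_c$ be the supremum of the times at which it has probability $1$. The two alternatives in (B) follow by comparison with rational times. We must show that $0<t_c<\infty$ and prove the remaining assertions.

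We use a criterion proved in the Appendix. Given a set $\mathcal E$ of fields, call $Q_z$ *bad* if $F^z\in\mathcal E$. There is a constant $c_0(d)>0$ with the following property. If, for some $\delta\in(0,1]$,

$$P(\mathrm{dist}(F,\mathcal E)\le\delta)\le c_0(\delta^2/T)^{4d}, \tag{11}$$

then a chain of touching bad cubes joins $Q_0$ to distance $r$ with probability at most $Ce^{-cr^{1/7}}$. Here $C$ and $c$ may depend on $\delta$ and $T$.

**Short times.** Take $T=\delta=1$ and $\mathcal E=\{\|G\|>a\}$ with $a$ large. Then (11) holds by (4). By (b), $\Sigma_t$ is confined to the bad cubes for all small $t$, so its components are bounded.

By the Borel-Cantelli lemma, only finitely many bad circuits surround the origin in a coordinate plane. The other cubes therefore have an infinite cluster, and $t_c>0$.

**A pattern that confines a cell.** Now let $T=t$ be large. Divide $[0,t]$ into $n=\lfloor t\rfloor$ equal slabs. All estimates are uniform in the slab length, which lies in $[1,2]$, and we write them for length $1$.

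Within a slab we shift time to $[0,1]$ and replace $G$ by its increment from the start of the slab. Put

$$|G|_b=\sup_{s,x}(1+|x-b|)^{-1/2}\max(|G|,|\nabla G|).$$

Then (5) holds on the slab with $|G|_b$ and $\max|\gamma-b|$. Also $|G|_b\le(1+|b-b'|)^{1/2}|G|_{b'}$.

We choose constants $V_0$, then $V=2V_0+5$, then a large $H$, all depending only on $d$. Let $W_j=[j/3,\,j/3+H^{-4}]$ for $j=1,2$, and $W=W_1\cup W_2$. For a path $\gamma$ define

$$\partial_sg_\gamma=H^5\,\mathbf 1_W(s)K(x-\gamma_s),\qquad \ell_\gamma(\eta)=H^5\int_W[1-K(\eta_s-\gamma_s)]\,ds.$$

Thus $g_\gamma$ consists of two brief kicks of height $H$, and $g_\gamma[\eta]=2H-\ell_\gamma(\eta)$ for every path $\eta$. For a pair of points $b=(b_1,b_2)$, define $g_b$ and $\ell_b$ by putting $\gamma=b_j$ on $W_j$. Set

$$\rho_b(\eta)=\max_{j}\min_{s\in W_j}|\eta_s-b_j|.$$

If $\rho_b(\eta)\ge1$, then $\ell_b(\eta)\ge(1-e^{-1/2})H$.

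Suppose $|b_1-b_2|\le V$ and $|G-g_b|_{b_1}\le V$. We claim that

$$\rho_b(\eta)\ne1\quad\text{for every path }\eta\text{ that is optimal between its endpoints in the slab.} \tag{12}$$

Assume instead that $\rho_b(\eta)=1$, with the two minima attained at $s_1$ and $s_2$. Let $E$ be the energy of $\eta$, let $p$ be the velocity of its chord, and put $e=\int|\dot\eta-p|^2=E-|p|^2$. Then $|p|(s_2-s_1)\le V+2+\sqrt e$, so $E\le C(V^2+e)$.

Both $\eta$ and its chord stay within $1+\sqrt E$ of $b_1$. Comparing their actions with (5) gives

$$e/2\le2H+CV(1+E)^{3/4}.$$

Hence $E\le C(H+V^4)\le CH$, and $\eta$ moves by at most $CH^{-3/2}$ during each kick.

Add to $\eta$ the piecewise linear function that equals $b_j-\eta_{s_j}$ on $W_j$ and vanishes at the ends of the slab. This function has bounded energy. The addition lowers $\ell_b$ from at least $(1-e^{-1/2})H$ to at most $1$. It changes the kinetic term by $O(H^{1/2})$ and the contribution of $G-g_b$ by $O(VH^{3/4})$. For large $H$ the action increases, a contradiction. This proves (12).

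We measure how well a path uses such a pattern by

$$D(\eta;G)=\inf_b\big\{|b_1-b_2|+|G-g_b|_{b_1}+\ell_b(\eta)\big\},\qquad N=\min\{1,(V-D)_+\}.$$

Let $N_i$ be this quantity in slab $i$. Define the penalised height and its gap from the true height by

$$\tilde h(x)=\sup_{\gamma_t=x}\Big\{A(\gamma)-\sum_iN_i(\gamma)\Big\},\qquad \Delta(x)=h(t,x)-\tilde h(x)\ge0.$$

Suppose a cell contains a point $x\in Q_z$ with $\Delta(x)>0$. The optimal path to $x$ has $N_i>0$ in some slab. So there is a pair $b$ for which (12) applies and $\ell_b<V$ on this path, whence $\rho_b<1$.

By (a), (12) and connectedness, $\rho_b<1$ for the optimal path from *every* point of the cell. All these paths pass within distance $1$ of $b_1$. By (6),

$$\text{the diameter of the cell is at most }Ct^2(1+\|G^z\|)^2. \tag{13}$$

**The mean gap.** We next show that $\langle\Delta(0)\rangle\ge cn$. Take a finite ordered set $\mathcal P$ of paths ending at $0$ that includes the constant path. Let $\tilde\gamma$ be the first maximiser of the penalised action in $\mathcal P$.

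Call a slab *typical* for $\gamma$ if $\gamma$ has energy at most $V_0$ there and $|F|_{b_1}\le V_0$, where $b_j=\gamma_{j/3}$. To count such slabs, define in slab $i$

$$Y_i(z)=|F|_z+\sup_{\gamma_0\in Q_z}\{F[\gamma]-E(\gamma)/4\}.$$

This variable is integrable by (4) and (5), and it is Lipschitz in the Cameron-Martin norm. The Gaussian concentration inequality [12] says that a function with Lipschitz constant $L$ deviates from its mean by $u$ with probability at most $2e^{-u^2/2L^2}$. Hence $\langle e^{Y_i(z)}\rangle\le C$.

Different slabs are independent. Summing over lattice sequences with $z_n=0$ shows that

$$Y=\sup_{(z_i)}\sum_{i=0}^{n-1}\Big[Y_i(z_i)-\tfrac1{16}|z_{i+1}-z_i|^2\Big]$$

has $\langle e^Y\rangle\le C^n$, and so $\langle Y\rangle\le Cn$.

Let a path start slab $i$ in $Q_{z_i}$ and have energy $E_i$ there. Since $|z_{i+1}-z_i|^2\le2E_i+C$,

$$\sum_i\big(|F|_{z_i}+E_i/8\big)\le Y+Cn-A(\gamma),$$

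where each norm is taken in its own slab. Comparison with the constant path gives $A(\tilde\gamma)\ge F(t,0)-n$. So for $\tilde\gamma$ the right side has mean at most $Cn$.

By Markov's inequality we can fix $V_0\ge1$, independently of $V$, $H$, $n$ and $\mathcal P$, so that

$$\sum_iP(\text{slab }i\text{ is typical for }\tilde\gamma)\ge n/2. \tag{14}$$

Now fix $\gamma\in\mathcal P$ and a slab that is typical for it, and add $g_\gamma$ to $F$ in that slab. During $W_j$ the path stays within $\sqrt{V_0}H^{-2}$ of $b_j$. For large $H$ this gives $|g_\gamma-g_b|_{b_1}\le1$ and $|\ell_\gamma-\ell_b|\le1$.

Consider first a competitor $\eta$ with $\ell_\gamma(\eta)\le2$. Then

$$D(\eta;F+g_\gamma)\le\sqrt{V_0}+V_0+4\le V-1,$$

so $N(\eta;F+g_\gamma)=1$.

We also have $N(\eta;F)=0$. Otherwise some $b'$ has $\ell_{b'}(\eta)<V$ and $|F-g_{b'}|_{b_1'}<V$. Since $\ell_b(\eta)+\ell_{b'}(\eta)<V+3\ll H$, at some time in $W_1$ the path $\eta$ is within $1/2$ of both $b_1$ and $b_1'$. Then $|F|_{b_1'}\le V$, so $|g_{b'}|_{b_1'}\le2V$. This contradicts $g_{b'}(1,b_1')\ge H$.

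The penalised action of such an $\eta$ therefore increases by $2H-1-\ell_\gamma(\eta)$. For $\gamma$ itself the increase is exactly $2H-1$. A competitor with $\ell_\gamma(\eta)>2$ gains at most $2H-2+1$. So no path gains more than $\gamma$.

Let $\Omega_\gamma$ be the event that $\tilde\gamma=\gamma$ and slab $i$ is typical for $\gamma$. We have shown that

$$\Omega_\gamma+g_\gamma\subset\{\tilde\gamma=\gamma,\ N_i(\gamma)=1\}.$$

The field $g_\gamma$ is the covariance of $F$ with $\Xi=H^5\int_WF(ds,\gamma_s)$, which has variance $2H^6$. By (5), $|\Xi|\le C(V_0,H)$ on $\Omega_\gamma$. The Cameron-Martin formula gives

$$P(\Omega_\gamma+g_\gamma)=\big\langle\mathbf 1_{\Omega_\gamma}e^{-\Xi-H^6}\big\rangle\ge p_0\,P(\Omega_\gamma),$$

with $p_0>0$ depending only on $d$.

Summing over $\gamma$ and $i$ and using (14), we get $\sum_i\langle N_i(\tilde\gamma)\rangle\ge p_0n/2$. Since $h(t,0)\ge A(\tilde\gamma)$, the mean height exceeds the mean penalised maximum over $\mathcal P$ by at least this amount. The penalised action is continuous in $H^1$, so letting $\mathcal P$ increase to a dense set gives

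$$\langle\Delta(0)\rangle\ge p_0n/2. \tag{15}$$

**Long times.** Both $h(t,x)$ and $\tilde h(x)$ are $C\sqrt n$-Lipschitz in the Cameron-Martin norm, because each slab has a bounded Lipschitz constant and the slabs are orthogonal. Concentration, homogeneity and (15) give $P(\Delta(x)\le2)\le Ce^{-ct}$ for every $x$.

For $\|G\|\le t$ and $x\in Q_0$, eq. (6) bounds the range and energy of all nearly maximising paths by a power of $t$. Translating a path by $w$ changes each $N_i$ by at most $2H|w|$. Moreover, only points $b_1$ within distance $1$ of the path can contribute to $N_i$. Together with (5), this shows that $\Delta$ is Lipschitz in $(x,G)$ on this set, with constant $t^k$ for some $k=k(d)$.

Take $\mathcal E=\{G:\Delta(x;G)=0\text{ for some }x\in Q_0\}$ and $\delta=t^{-k}$. A union bound over a $\delta$-net of $Q_0$ gives

$$P(\mathrm{dist}(F,\mathcal E)\le\delta)\le P(\|F\|>t-1)+Ct^{kd}e^{-ct}.$$

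By (4) this is exponentially small in $t$. So (11) holds for all large $t$.

A cell of large diameter $r$ that meets $Q_0$ also meets every cube of some chain from $Q_0$ to distance $r/3$. Either all these cubes are bad, or (13) holds for some $|z|\le r$. By (4), the second possibility has probability at most $C_tr^de^{-c_tr}$. This proves the tail bound in (B). In particular every cell is bounded, and $t_c<\infty$.

Finally, suppose that $\bar S_t$ had only bounded components. By a topological fact recalled in the Appendix, every ball would then be surrounded by a connected set avoiding $\bar S_t$. Infinitely many cubes $Q_z$ would meet a cell of diameter at least $|z|/2$. The tail bound and the Borel-Cantelli lemma exclude this. The proof of (B) is complete.

In summary, the single time $t_*/4$ of [3] is replaced by two times. In a $2+1$ dimensional sample of side $L$, the first singularity appears at about $t_*(I/2\ln L)^{1/3}$, with the fluctuations given by (3). The valleys enclose the whole surface in bounded cells at the sharp time

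$$t_c(2)\Big(\frac{\pi}{8\alpha^2D_0}\Big)^{1/3}\sigma^2.$$

This second time has the dependence on the forcing proposed in [3]. Our argument does not give the number $t_c(2)$. It also leaves open whether, in the plane, an unbounded valley first appears exactly at $t_c$.

## APPENDIX

Here we supply the auxiliary facts used above.

**Optimal paths.** Facts (a)-(c) are classical for forces that are smooth in time [15]. Their proofs need only continuity of $G$ in time. Indeed, with $P=\dot X+\nabla G$ the characteristics solve the ordinary differential equations

$$\dot X=P-\nabla G(s,X),\qquad \dot P=\nabla^2G(s,X)\dot X,\qquad P_0=0.$$

By (5) and (6), optimal paths exist and form locally compact families, and limits of optimal paths are optimal. Thus $h$ is locally a maximum of a compact family of $C^2$ functions, whose gradients at the contact point are the terminal values of $-\dot\gamma$. A characteristic is determined by its terminal data. This gives (a).

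The function $\mu_t$ is continuous and nondecreasing, with $\mu_0=0$. It is strictly increasing once positive, since an eigenfunction solves a linear differential equation and cannot vanish on an interval. The number $1$ is an eigenvalue exactly when $\det J_t=0$. Hence $\mu_t<1$ exactly when $\det J>0$ on $[0,t]$. Optimal paths have $\mu_t\le1$.

If the optimal path is unique and $\mu_t<1$, the inverse function theorem gives smoothness of $h$ and openness of the condition. Conversely, if $h$ is $C^2$ near $x$, the backward flow gives a $C^1$ right inverse of $X_t$, so $\det J_t\ne0$. For short times $J$ is uniformly close to the identity on any fixed ball. This gives (b).

If $\gamma$ is optimal up to $t$, a second optimal path to $(s,\gamma_s)$ could be continued along $\gamma$. That would violate uniqueness for the differential equations. Also $\mu_s<1$. This gives (c).

In (d), the map $X_t$ has degree $1$ at $x$, by homotopy to $X_0$. Every preimage counts $+1$, so there is only one.

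Lastly, let $x\in\Sigma_s$. Any given ball about $x$ meets $S_t$ for all $t>s$ close enough to $s$. Otherwise the backward map from time $t$ to time $s$ would be continuous and close to the identity on that ball. By Brouwer's theorem its image would contain $x$, contrary to (c).

**Proof of (4).** Consider the supremum of the derivatives of order at most $6$ over $[0,T]\times Q_j$. By the Sobolev and Doob inequalities and Gaussian concentration, it has a sub-Gaussian tail on the scale $C\sqrt T$, both for $F$ and for $F-F^{0,r}$. For the latter field and $|j|\le r/2$, the decay of the kernel improves the scale to $C\sqrt Te^{-r}$.

The first probability in (4) is therefore at most $C\sum_je^{-cu^2(1+|j|)}$. The second is at most

$$Cr^d\exp(-cu^2r^{-1/2}e^{2r})+C\sum_{|j|>r/2}\exp(-cu^2r^{-1/2}|j|).$$

Both are bounded by $Ce^{-cu^2}$.

**Proof of the criterion (11).** We use renormalisation with sprinkling and truncation of the white noise, as in level-set percolation [16]. Put $r_0=\lceil C_1(T/\delta^2)^4\rceil$, $r_k=100^kr_0$ and $\delta_k=2^{-k}\delta$. Let $q_k$ be the probability that a chain of sites with $\mathrm{dist}(F^z,\mathcal E)\le\delta_k$ crosses the annulus $r_k\le|z|_\infty\le2r_k$.

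A crossing at scale $r_{k+1}$ contains crossings of two annuli of scale $r_k$. Their centres can be taken in $r_k\mathbb Z^d$, at least $50r_k$ apart, with a bounded number of choices.

At each site of these annuli replace $F^z$ by $F^{z,r_k}$, and use the tolerance $3\delta_k/4$. The two crossing events become independent. By (4), all replacement errors are at most $\delta_k/4$, except with probability

$$e_k\le Cr_k^d\exp(-c\,\delta_k^2\sqrt{r_k}/T)\le Cr_k^d\exp(-c\,2.5^kr_0^{1/4}).$$

It follows that $q_{k+1}\le C_2(q_k^2+e_k)$, with $C_2$ depending only on $d$.

For large $C_1$ we have $e_k\le e^{-2^{k+1}}/(4C_2^2)$ for all $k$. For small $c_0$, (11) and a union bound give $q_0\le e^{-1}/(2C_2)$. By induction, $q_k\le e^{-2^k}/(2C_2)$. Since $\ln2/\ln100>1/7$, the criterion follows.

**The topological fact.** Let $Z\subset\mathbb R^d$, $d\ge2$, be closed with only bounded components, and let $U$ be a closed ball. By the Šura-Bura theorem, each compact component of $Z$ has a compact, relatively open neighbourhood in $Z$. Finitely many of these cover $Z\cap U$. Call their union $Z_0$.

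Cover a neighbourhood of $Z_0\cup U$ by finitely many small closed cubes that miss $Z\setminus Z_0$. Take the component of their union that contains $U$. Its outer boundary avoids $Z$ and surrounds $U$. It is connected, because $\mathbb R^d$ is unicoherent.
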